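\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DHR}{\mathbf{DHR}}
\newcommand{\QCA}{\mathbf{QCA}}
\newcommand{\FDQC}{\mathbf{FDQC}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

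\begin{document}

\title{An elementary computation of the DHR bimodules\\ of a fusion spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the spin chain built from a strong tensor generator $X$ of a unitary fusion category $\cD$, C.~Jones proved algebraic Haag duality and identified the braided category of DHR bimodules with the Drinfeld center $\cZ(\cD)$. We give a short, self-contained proof of this theorem and of its consequences for quantum cellular automata. The proof uses no subfactor theory, Q-systems, module categories, traces or duals. In their place we use an isometry $\one\to X^{\otimes n}$, which allows a local operator to slide a block of sites along the chain.
\end{abstract}

\tableofcontents

\section{Introduction}

The operators on a quantum spin chain that are invariant under a fusion categorical symmetry form a net of finite dimensional C*-algebras over $\bbZ$. This net is described by an object $X$ in a unitary fusion category $\cD$: an interval with $m$ sites carries the algebra $\End(X^{\otimes m})$. To study such \textit{fusion spin chains} and their quantum cellular automata (QCA), Jones \cite{Jon24} introduced the category $\DHR(A)$ of those bimodules over the quasi-local algebra $A$ which can be localized in any sufficiently large region. The central result of that paper computes this category, extending a theorem of Nill and Szlach\'anyi on Hopf spin chains \cite{NS97}. Our purpose is to give an elementary proof of it.

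\begin{thmalpha}[{\cite[Theorem C]{Jon24}}]\label{ThmA}
Let $X$ be a strong tensor generator of a unitary fusion category $\cD$, and let $A$ be the associated fusion spin chain.
\begin{enumerate}
\item $A$ satisfies algebraic Haag duality.
\item There is an equivalence of braided C*-tensor categories $\cZ(\cD)\cong\DHR(A)$.
\item There is a canonical homomorphism
$$\DHR:\QCA(A)/\FDQC(A)\to\Aut_{br}(\cZ(\cD))\cong\mathbf{BrPic}(\cD).$$
\item If every monoidal autoequivalence of $\cD$ fixes the isomorphism class of $X$, then the image of this homomorphism contains $\Out(\cD)$.
\end{enumerate}
\end{thmalpha}

The proof in \cite{Jon24} begins with an action of $\cD\boxtimes\cD^{mp}$ on the algebra of two half-lines, which is fully faithful by Ocneanu compactness. It then recognizes $A$ as the realization of a Longo--Rehren type Q-system, and computes bimodules by combining Q-system completeness of C*-algebras \cite{CHJP22}, the unitary Ostrik theorem, and the Morita equivalence of $\cD\boxtimes\cD^{mp}$ with $\cZ(\cD)$. Hataishi, Jaklitsch, Jones and Yamashita \cite{HJJY25} later gave an axiomatic approach. Under hypotheses that include Haag duality and finite index, they use charge transporters and the basic construction to show that $\DHR(A)$ is modular and is the center of a half-line category. Versions of the theorem for stabilized and for half-infinite chains appear in \cite{BJ26} and \cite{MYL26}.

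We use none of this machinery. Since a large power $P$ of $X$ contains every simple object, there is an isometry $v:\one\to P$, and hence a local operator
$$v^{*}\otimes 1_{P}\otimes v\in\End(P\otimes P)$$
which slides the contents of one block of sites into the neighboring block. We consider Hilbert modules in which an interval of the chain is replaced by an arbitrary object of $\cD$. A single commutator estimate with the sliding operator shows that a map between such modules which commutes with the operators outside the interval is a morphism of $\cD$ (Proposition \ref{locality}). Haag duality is a special case. The same proposition shows that near any bond of the chain, a DHR bimodule looks like an object $Z\in\cD$ inserted at that bond. Comparing two bonds gives a unitary $Z\otimes X^{\otimes m}\to X^{\otimes m}\otimes Z$, and sliding once more shows that these unitaries form a half-braiding.

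We do not rely on the results for general nets in \cite[Theorems A and B]{Jon24} either. The existence of the braiding on $\DHR(A)$ comes out of the equivalence, and we prove the facts we need about QCA. We also recover the following application.

\begin{coralpha}[{\cite[Corollary D]{Jon24}}]\label{CorB}
Let $A$ be the net of operators invariant under the double spin flip action of $\bbZ/2\bbZ\times\bbZ/2\bbZ$ on $\bbC^{2}\otimes\bbC^{2}$. Then $S_{3}$ embeds in $\QCA(A)/\FDQC(A)$.
\end{coralpha}

Several ingredients come from earlier work. The bimodules we attach to objects of $\cZ(\cD)$ are those of \cite{Jon24} and \cite[Section 6]{CJP21}, presented so that transportability is automatic, and Section \ref{secQCA} follows the arguments of \cite{Jon24}. The conclusion of Proposition \ref{locality} is a form of Ocneanu compactness. Its proof is in the spirit of the use of permutations by Doplicher and Roberts to implement the shift on a Cuntz algebra \cite{DR87}, with $v$ standing in for the symmetry that $\cD$ lacks. The state obtained by placing $\one$ at every site appears in \cite{JNPW23}, and cutting a DHR bimodule at a bond is a basic idea of \cite{HJJY25}. Closest to our Theorem \ref{surjective} is \cite[Section 5.1]{Mic26}, where half-braidings are recovered from transport on a finite interval, also by padding with the unit. That construction is a finite volume alternative to the DHR category and does not identify the infinite volume intertwiners. Here the passage from infinite to finite volume is supplied by Proposition \ref{locality} and Lemma \ref{shrink}.

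Finally, \cite{Jon24} assumes that $X$ is self-dual. This is known to be unnecessary (see the discussion of \cite[Theorem 2.14]{BJ26}), and we do not assume it.

\section{Fusion spin chains and their bimodules}

In this section we fix notation and recall the definitions from \cite{Jon24}. We take $\cD$ to be strict, write $\cD(Y,Y')$ for its morphism spaces, and abbreviate $Y\otimes Y'$ to $YY'$ and $X^{\otimes m}$ to $X^{m}$. Juxtaposition of morphisms denotes composition.

The object $X$ is a \textit{strong tensor generator} if for some $n\ge1$, which we now fix, $X^{n}$ contains every simple object. The same then holds for all $m\ge n$. Indeed, if it holds for $m$, then $X^{m-1}$ is a summand of a multiple of $X^{m}$, so $X^{m}$ is a summand of a multiple of $X^{m+1}$. Thus for each $m\ge n$:
\begin{enumerate}
\item[(G1)] There is an isometry $v:\one\to X^{m}$.
\item[(G2)] For every $Y\in\cD$ there are finitely many $\xi_{i}:X^{m}\to Y$ with $\sum_{i}\xi_{i}\xi_{i}^{*}=1_{Y}$.
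\end{enumerate}
The maps $f\mapsto 1_{X^{k}}\otimes f\otimes 1_{X^{l}}$ are injective, since we recover $f$ by increasing $k$ and $l$ to a common $m\ge n$ and compressing by $v$ on both sides.

\begin{defn}
For an interval $I=(a,b]=\{a+1,\dots,b\}\subseteq\bbZ$, put $A_{I}=\End(X^{b-a})$, and include $A_{I}$ in $A_{(a-k,b+l]}$ by $x\mapsto 1_{X^{k}}\otimes x\otimes 1_{X^{l}}$. The \textit{fusion spin chain} $A$ is the C*-inductive limit of these algebras, and elements of $\bigcup_{I}A_{I}$ are called \textit{local}. For $E\subseteq\bbZ$, let $A_{E}$ be the C*-subalgebra generated by the $A_{I}$ with $I\subseteq E$. We write $A_{\le a}$ and $A_{>b}$ for the half-line algebras. \textit{Algebraic Haag duality} means that for all sufficiently long intervals $I$, the commutant of $A_{\bbZ\setminus I}$ in $A$ is $A_{I}$.
\end{defn}

A \textit{bimodule} is a right Hilbert $A$-module $M$ with a unital $*$-representation of $A$ by adjointable operators. Bimodules and adjointable intertwiners form a C*-tensor category. The product $M\boxtimes N$ is the separated completion of the algebraic tensor product for the inner product $\ip{\xi\boxtimes\eta}{\xi'\boxtimes\eta'}=\ip{\eta}{\ip{\xi}{\xi'}\eta'}$. A \textit{(projective) basis} of a Hilbert module is a finite family $\{\xi_{i}\}$ such that $\zeta=\sum_{i}\xi_{i}\ip{\xi_{i}}{\zeta}$ for all $\zeta$. Bases $\{\xi_{i}\}$ of $M$ and $\{\eta_{j}\}$ of $N$ give a basis $\{\xi_{i}\boxtimes\eta_{j}\}$ of $M\boxtimes N$.

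\begin{defn}
The space of vectors of a bimodule $M$ \textit{localized} in an interval $I$ is
$$M_{I}=\{\xi\in M\ :\ x\xi=\xi x\ \text{for all}\ x\in A_{\bbZ\setminus I}\}.$$
The category $\DHR(A)$ is the full tensor subcategory of bimodules $M$ such that $M_{I}$ contains a basis of $M$ for every sufficiently long interval $I$.
\end{defn}

The braiding on $\DHR(A)$ is defined in \cite{Jon24} by the formula
\begin{equation}\label{flip}
u_{M,N}(\xi\boxtimes\eta)=\eta\boxtimes\xi,
\end{equation}
where $\xi$ and $\eta$ run through bases localized in intervals $I$ and $J$, with $I$ far enough to the left of $J$. At most one module map satisfies this formula. We will prove in Corollary \ref{equivalence} that there is one, and that these maps form a braiding.

An object of the \textit{Drinfeld center} $\cZ(\cD)$ is an object $Z\in\cD$ with a \textit{half-braiding}, that is, a natural family of unitaries $\sigma_{Y}:ZY\to YZ$ satisfying
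\begin{equation}\label{hexagon}
\sigma_{YY'}=(1_{Y}\otimes\sigma_{Y'})(\sigma_{Y}\otimes 1_{Y'}).
\end{equation}
In particular $\sigma_{\one}=1_{Z}$. A morphism $(Z,\sigma)\to(W,\tau)$ is an $f\in\cD(Z,W)$ with $(1_{Y}\otimes f)\sigma_{Y}=\tau_{Y}(f\otimes 1_{Y})$ for all $Y$. The tensor product is $ZW$ with half-braiding $(\sigma_{Y}\otimes 1_{W})(1_{Z}\otimes\tau_{Y})$, and the braiding is $\sigma_{W}$. We always use $\sigma$ for the half-braiding of $Z$ and $\tau$ for that of $W$.

\section{Defect modules and Haag duality}

In this section we prove the one estimate on which the argument rests. It concerns the Hilbert modules obtained by replacing the sites in $(a,b]$ with an object $Y$.

\begin{defn}
For integers $a\le b$ and $Y\in\cD$, the \textit{defect module} $H_{a,b}(Y)$ is the right Hilbert $A$-module obtained by completing
$$\varinjlim_{k,l\ge0}\ \cD(X^{k}X^{b-a}X^{l},\ X^{k}YX^{l}).$$
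The connecting maps tensor with $1_{X}$ on the left or right. The term of \textit{level} $(k,l)$ is a right $A_{(a-k,b+l]}$-module under composition, with inner product $\ip{\xi}{\eta}=\xi^{*}\eta$. For $f\in\cD(Y,Y')$, we let $H_{a,b}(f)$ be composition with $1_{X^{k}}\otimes f\otimes 1_{X^{l}}$. This makes $H_{a,b}$ a $*$-functor. We write $H_{a}=H_{a,a}$, in which case $Y$ is inserted at the bond between $a$ and $a+1$.
\end{defn}

By construction $H_{a,b}(X^{b-a})=A$, and
\begin{equation}\label{enlarge}
H_{a,b}(Y)=H_{a-k,b+l}(X^{k}YX^{l}),\qquad H_{a,b}(f)=H_{a-k,b+l}(1_{X^{k}}\otimes f\otimes 1_{X^{l}}).
\end{equation}
We use these identities freely. The algebras $A_{\le a}$ and $A_{>b}$ act on $H_{a,b}(Y)$ from the left: $x\in A_{(a-k,a]}$ acts as $H_{a-k,b}(x\otimes 1_{Y})$, and $y\in A_{(b,b+l]}$ acts as $H_{a,b+l}(1_{Y}\otimes y)$. These actions are compatible with \eqref{enlarge}, and on $H_{a,b}(X^{b-a})=A$ they are left multiplication.

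By (G2), any level with $k+(b-a)+l\ge n$ contains a finite family with $\sum_{i}\xi_{i}\xi_{i}^{*}=1$. This identity persists at higher levels, so the family is a basis of $H_{a,b}(Y)$. If $H_{a,b}(f)$ kills this basis, then $1_{X^{k}}\otimes f\otimes 1_{X^{l}}=0$, so $f=0$. Thus the $*$-functor $H_{a,b}$ is faithful, and hence isometric.

\begin{defn}
Given two Hilbert $A$-modules with left actions of $A_{\le a}$ and $A_{>b}$, an \textit{$(a,b)$-map} between them is an adjointable map which intertwines both actions.
\end{defn}

Adjoints and composites of $(a,b)$-maps are $(a,b)$-maps, and an $(a,b)$-map is also an $(a',b')$-map whenever $a'\le a$ and $b\le b'$. Each $H_{a,b}(f)$ is an $(a,b)$-map, and there are no others between defect modules.

\begin{prop}\label{locality}
Every $(a,b)$-map $T:H_{a,b}(Y)\to H_{a,b}(Y')$ equals $H_{a,b}(g)$ for a unique $g\in\cD(Y,Y')$.
\end{prop}

\begin{proof}
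Let $\varepsilon>0$. For a basis $\{\xi_{i}\}$ as above, $T=\sum_{i}T(\xi_{i})\ip{\xi_{i}}{\cdot}$. Approximate each $T(\xi_{i})$ by a vector $\eta_{i}$ of finite level, place all $\xi_{i}$ and $\eta_{i}$ at a common level $(m,m)$ with $m\ge n$, and put $P=X^{m}$. If the approximation is close enough, then $f=\sum_{i}\eta_{i}\xi_{i}^{*}\in\cD(PYP,PY'P)$ satisfies
$$\|T-H_{a-m,b+m}(f)\|<\varepsilon.$$
Choose an isometry $v:\one\to P$, and consider the two isometries $PYP\to PPYPP$ given by
$$\iota_{Y}=v\otimes 1_{P}\otimes 1_{Y}\otimes 1_{P}\otimes v,\qquad \kappa_{Y}=1_{P}\otimes v\otimes 1_{Y}\otimes v\otimes 1_{P}.$$
The contraction
$$s_{Y}=\kappa_{Y}\iota_{Y}^{*}=(v^{*}\otimes 1_{P}\otimes v)\otimes 1_{Y}\otimes(v\otimes 1_{P}\otimes v^{*})$$
slides the two inner blocks outward. The operator $H_{a-2m,b+2m}(s_{Y})$ is the action of an element of $A_{\le a}$ followed by that of an element of $A_{>b}$, and these elements do not depend on $Y$. Since $T$ intertwines them, the morphism $\tilde f=1_{P}\otimes f\otimes 1_{P}$ satisfies $\|\tilde f s_{Y}-s_{Y'}\tilde f\|<2\varepsilon$. Now set $g=(v^{*}\otimes 1_{Y'}\otimes v^{*})f(v\otimes 1_{Y}\otimes v)\in\cD(Y,Y')$. Then
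$$\kappa_{Y'}^{*}\,(\tilde f s_{Y}-s_{Y'}\tilde f)\,\iota_{Y}=\kappa_{Y'}^{*}\tilde f\kappa_{Y}-\iota_{Y'}^{*}\tilde f\iota_{Y}=1_{P}\otimes g\otimes 1_{P}-f.$$
Hence $\|T-H_{a,b}(g)\|<3\varepsilon$. The space $H_{a,b}(\cD(Y,Y'))$ is finite dimensional and therefore closed, so it contains $T$. Uniqueness follows from faithfulness.
\end{proof}

\begin{cor}[c.f. Theorem \ref{ThmA}(1)]\label{haag}
For every interval $I$, the commutant of $A_{\bbZ\setminus I}$ in $A$ is $A_{I}$.
\end{cor}

\begin{proof}
Let $I=(a,b]$. Left multiplication by an element of the commutant is an $(a,b)$-map on $A=H_{a,b}(X^{b-a})$, so it is left multiplication by an element of $\End(X^{b-a})=A_{I}$. The other inclusion is clear.
\end{proof}

\begin{cor}\label{summand}
If $M$ is a bimodule with an isometric $(a,b)$-map $V:M\to H_{a,b}(Y)$, then there is a unitary $(a,b)$-map $M\to H_{a,b}(Z)$ for some $Z\in\cD$. This applies whenever $M$ has a basis localized in $(a,b]$.
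\end{cor}

\begin{proof}
By Proposition \ref{locality}, $VV^{*}=H_{a,b}(p)$ for a projection $p\in\End(Y)$. Write $p=ww^{*}$ with $w:Z\to Y$ an isometry. Then $H_{a,b}(w^{*})V$ is the required unitary. For a basis $\xi_{1},\dots,\xi_{r}$ localized in $(a,b]$, define an adjointable isometry into $A^{\oplus r}=H_{a,b}((X^{b-a})^{\oplus r})$ by $V\zeta=(\ip{\xi_{i}}{\zeta})_{i}$. This is an $(a,b)$-map, because $\ip{\xi_{i}}{x\zeta}=\ip{\xi_{i}x^{*}}{\zeta}=x\ip{\xi_{i}}{\zeta}$ for $x$ in $A_{\le a}$ or $A_{>b}$.
\end{proof}

\section{The DHR category of a fusion spin chain}

We now show that a DHR bimodule amounts to an object inserted at a bond, together with a half-braiding that moves it from one bond to another.

\subsection{From half-braidings to bimodules}

Let $(Z,\sigma)\in\cZ(\cD)$. For $a\le b$ we have a unitary $(a,b)$-map
$$S_{a,b}=H_{a,b}(\sigma_{X^{b-a}}):\ H_{a}(Z)=H_{a,b}(ZX^{b-a})\longrightarrow H_{a,b}(X^{b-a}Z)=H_{b}(Z),$$
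and $S_{b,c}S_{a,b}=S_{a,c}$ by \eqref{hexagon}. We use these unitaries to identify all the $H_{a}(Z)$ with a single Hilbert module $F(Z)$. The actions of the algebras $A_{\le b}$ on $F(Z)=H_{b}(Z)$ extend one another, so they define an action of $A$. This makes $F(Z)$ a bimodule. For $x\in A_{(a,b]}$, naturality gives $\sigma_{X^{b-a}}(1_{Z}\otimes x)=(x\otimes 1_{Z})\sigma_{X^{b-a}}$, so the action of $A$ also extends that of $A_{>a}$ on $H_{a}(Z)$. In other words, each identification $F(Z)=H_{a}(Z)$ is an $(a,a)$-map.

For a morphism $f$ of $\cZ(\cD)$, the maps $H_{a}(f)$ commute with the identifications and define a bimodule intertwiner $F(f)$. Thus $F$ is a faithful $*$-functor, and $F(\one)=A$.

\begin{lem}\label{full}
The functor $F$ is full.
\end{lem}

\begin{proof}
By Proposition \ref{locality}, an intertwiner $F(Z)\to F(W)$ has the form $H_{a}(f_{a})$ for each $a$, with $f_{a}\in\cD(Z,W)$. Comparing $a=0$ with $a=n$ gives $(1_{P}\otimes f_{n})\sigma_{P}=\tau_{P}(f_{0}\otimes 1_{P})$, where $P=X^{n}$. Precompose with $1_{Z}\otimes v$ for an isometry $v:\one\to P$. By naturality of $\sigma$ and $\tau$ we get $v\otimes f_{n}=v\otimes f_{0}$, so $f_{n}=f_{0}$. Hence $f_{0}$ commutes with the half-braidings at $P$, and by (G2) and naturality at every object.
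\end{proof}

For $I=(a,b]$, consider the level $(b-a,0)$ of $H_{b}(Z)$, namely
$$F_{I}(Z)=\cD(X^{b-a},X^{b-a}Z)\subseteq F(Z).$$
On this subspace $A_{I}$ acts by $x\xi y=(x\otimes 1_{Z})\circ\xi\circ y$. By the definition of $S_{b,b+l}$, it lies in $F_{(a-k,b+l]}(Z)$, and the inclusion is
\begin{equation}\label{inclusion}
\xi\longmapsto 1_{X^{k}}\otimes\big((1_{X^{b-a}}\otimes\sigma_{X^{l}})(\xi\otimes 1_{X^{l}})\big).
\end{equation}

\begin{lem}\label{localized}
If $|I|\ge n$, then $F(Z)_{I}=F_{I}(Z)$, and this space contains a basis. In particular $F(Z)\in\DHR(A)$, and $\bigcup_{I}F_{I}(Z)$ is dense in $F(Z)$.
\end{lem}

\begin{proof}
Let $I=(a,b]$ and $\xi\in F_{I}(Z)$. Computing in $H_{b}(Z)$, we have $x\xi=x\otimes\xi=\xi x$ for $x\in A_{(a-k,a]}$ and $y\xi=\xi\otimes y=\xi y$ for $y\in A_{(b,b+l]}$. Thus $F_{I}(Z)\subseteq F(Z)_{I}$. By (G2), $F_{I}(Z)$ contains a basis $\{\xi_{i}\}$. If $\zeta\in F(Z)_{I}$, then $\ip{\xi_{i}}{\zeta}$ commutes with $A_{\bbZ\setminus I}$, so it lies in $A_{I}$ by Corollary \ref{haag}. Therefore $\zeta=\sum_{i}\xi_{i}\ip{\xi_{i}}{\zeta}\in F_{I}(Z)$. Finally, the sums $\sum_{i}\xi_{i}x_{i}$ with $x_{i}$ local are dense, and each lies in some $F_{J}(Z)$.
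\end{proof}

\subsection{Tensor product and braiding}

For $\xi\in F_{I}(Z)$ and $\eta\in F_{I}(W)$, define
$$\xi\cdot\eta=(\xi\otimes 1_{W})\eta\in F_{I}(ZW).$$
This product is compatible with the inclusions \eqref{inclusion}. For enlargement to the left this is immediate. For enlargement to the right by $Q=X^{l}$, it is the identity
$$(1\otimes\sigma_{Q}\otimes 1_{W})(\xi\otimes 1_{QW})(1\otimes\tau_{Q})(\eta\otimes 1_{Q})=\big(1\otimes(\sigma_{Q}\otimes 1_{W})(1_{Z}\otimes\tau_{Q})\big)\big((\xi\cdot\eta)\otimes 1_{Q}\big),$$
which holds because $\xi$ and $\tau_{Q}$ act on different tensor factors.

\begin{lem}\label{tensor}
The maps $\xi\boxtimes\eta\mapsto\xi\cdot\eta$ make $F$ a unitary tensor functor. If $\xi\in F(Z)_{I}$ and $\eta\in F(W)_{J}$, where $I$ lies entirely to the left of $J$, then
$$F(\sigma_{W})(\xi\cdot\eta)=\eta\cdot\xi.$$
\end{lem}

\begin{proof}
Working in a common interval, we have
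$$\ip{\xi\cdot\eta}{\xi'\cdot\eta'}=\eta^{*}(\xi^{*}\xi'\otimes 1_{W})\eta'=\ip{\xi\boxtimes\eta}{\xi'\boxtimes\eta'}$$
and $(x\xi)\cdot(\eta y)=x(\xi\cdot\eta)y$ for local $x,y$. So the product extends to an isometric bimodule map $F(Z)\boxtimes F(W)\to F(ZW)$. If $\sum\xi_{i}\xi_{i}^{*}=1$ and $\sum\eta_{j}\eta_{j}^{*}=1$, then $\sum(\xi_{i}\cdot\eta_{j})(\xi_{i}\cdot\eta_{j})^{*}=1$. Thus the range contains a basis, and the map is unitary. Its formula shows that the product is associative, unital, and natural in $Z$ and $W$.

For the second claim, enlarge the intervals so that they are adjacent and have length at least $n$. Then $\xi\in F_{I}(Z)$ and $\eta\in F_{J}(W)$ by Lemma \ref{localized}. Put $P=X^{|I|}$ and $Q=X^{|J|}$. In the interval $I\cup J$ our vectors become $(1_{P}\otimes\sigma_{Q})(\xi\otimes 1_{Q})$ and $1_{P}\otimes\eta$, so
\begin{align*}
\xi\cdot\eta&=(1_{P}\otimes\sigma_{Q}\otimes 1_{W})(\xi\otimes\eta),\\
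\eta\cdot\xi&=(1_{P}\otimes\eta\otimes 1_{Z})(1_{P}\otimes\sigma_{Q})(\xi\otimes 1_{Q})=(1_{P}\otimes\sigma_{QW})(\xi\otimes\eta).
\end{align*}
The last step is naturality of $\sigma$ with respect to $\eta:Q\to QW$. Now apply \eqref{hexagon} to $\sigma_{QW}$.
\end{proof}

\subsection{From bimodules to half-braidings}

By Corollary \ref{summand}, a DHR bimodule can be presented as a defect on any long interval. Our first step is to shrink the defect to a bond, by comparing the intervals on its two sides.

\begin{lem}\label{shrink}
For every $M\in\DHR(A)$ and $c\in\bbZ$, there is a unitary $(c,c)$-map $M\to H_{c}(Z)$ for some $Z\in\cD$.
\end{lem}

\begin{proof}
Take $m\ge n$ large, put $a=c-m$, $b=c+m$ and $P=X^{m}$, and choose an isometry $v:\one\to P$. Corollary \ref{summand} provides a unitary $(a,c)$-map $U$ and a unitary $(c,b)$-map $U'$,
$$U:M\to H_{a,c}(Y)=H_{a,b}(YP),\qquad U':M\to H_{c,b}(Y')=H_{a,b}(PY').$$
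By Proposition \ref{locality}, $U'U^{*}=H_{a,b}(t)$ for a unitary $t:YP\to PY'$. The isometry $w=t(1_{Y}\otimes v):Y\to PY'$ gives an adjointable isometry
$$V=H_{a,c}(w)\,U:\ M\longrightarrow H_{a,c}(PY')=H_{c}(Y'),$$
which intertwines $A_{>c}$. By Corollary \ref{summand}, it suffices to show that $V$ also intertwines $A_{\le c}$.

Let $x\in A_{(a-k,c]}$ with $k\ge0$. Then $UxU^{*}$ is an $(a-k,c)$-map, so it equals $H_{a-k,c}(x')$ for some $x'\in\End(X^{k}Y)$. Since $U'$ intertwines $x$, we have $(U'U^{*})(UxU^{*})=x\,(U'U^{*})$. By faithfulness of $H_{a-k,b}$, this says
$$(1_{X^{k}}\otimes t)(x'\otimes 1_{P})=(x\otimes 1_{Y'})(1_{X^{k}}\otimes t).$$
Precomposing with $1_{X^{k}Y}\otimes v$ gives $(1_{X^{k}}\otimes w)x'=(x\otimes 1_{Y'})(1_{X^{k}}\otimes w)$. Applying $H_{a-k,c}$ and precomposing with $U$, we obtain $Vx=xV$.
\end{proof}

\begin{thm}\label{surjective}
Every $M\in\DHR(A)$ is unitarily isomorphic to $F(Z)$ for some $(Z,\sigma)\in\cZ(\cD)$.
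\end{thm}

\begin{proof}
Put $P=X^{n}$ and fix an isometry $v:\one\to P$. For each $j\in\bbZ$, Lemma \ref{shrink} gives a unitary $(jn,jn)$-map $U_{j}:M\to H_{jn}(Z_{j})$. For $i\le j$, Proposition \ref{locality} gives $U_{j}U_{i}^{*}=H_{in,jn}(t_{ij})$ for a unique unitary $t_{ij}:Z_{i}P^{j-i}\to P^{j-i}Z_{j}$. These satisfy
\begin{align}
t_{ik}&=(1_{P^{j-i}}\otimes t_{jk})(t_{ij}\otimes 1_{P^{k-j}})&&\text{for}\ i\le j\le k,\label{cocycle}\\
t_{ij}(1_{Z_{i}}\otimes x)&=(x\otimes 1_{Z_{j}})t_{ij}&&\text{for}\ x\in\End(P^{j-i}).\label{commute}
\end{align}
The first identity is $U_{k}U_{i}^{*}=(U_{k}U_{j}^{*})(U_{j}U_{i}^{*})$. The second holds because $A_{(in,jn]}$ lies in both $A_{>in}$ and $A_{\le jn}$, so it is intertwined by both $U_{i}$ and $U_{j}$.

Taking $x=vv^{*}$ in \eqref{commute} shows that $t_{j,j+1}(1_{Z_{j}}\otimes v)=v\otimes r_{j}$ for a unitary $r_{j}:Z_{j}\to Z_{j+1}$. Starting from $Z=Z_{0}$ and working outward in both directions, use these unitaries to identify each $Z_{j}$ with $Z$, changing $U_{j}$ accordingly. We then have
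\begin{equation}\label{unit}
t_{j,j+1}(1_{Z}\otimes v)=v\otimes 1_{Z}\qquad\text{for all}\ j.
\end{equation}

We claim that for $i\le j\le k$ and every $f:P^{j-i}\to P^{k-j}$,
\begin{equation}\label{natural}
t_{jk}(1_{Z}\otimes f)=(f\otimes 1_{Z})t_{ij}.
\end{equation}
Consider the isometries $\iota=1_{P^{j-i}}\otimes v^{\otimes(k-j)}$ and $\kappa=v^{\otimes(j-i)}\otimes 1_{P^{k-j}}$ into $P^{k-i}$. By \eqref{cocycle} and \eqref{unit},
$$t_{ik}(1_{Z}\otimes\iota)=(\iota\otimes 1_{Z})t_{ij},\qquad t_{ik}(1_{Z}\otimes\kappa)=(\kappa\otimes 1_{Z})t_{jk}.$$
Apply \eqref{commute} to the sliding operator $x=\kappa f\iota^{*}\in\End(P^{k-i})$. Since $x\iota=\kappa f$, we get
$$(\kappa\otimes 1_{Z})t_{jk}(1_{Z}\otimes f)=t_{ik}(1_{Z}\otimes x\iota)=(x\otimes 1_{Z})t_{ik}(1_{Z}\otimes\iota)=(\kappa f\otimes 1_{Z})t_{ij}.$$
Cancelling the isometry $\kappa\otimes 1_{Z}$ proves the claim.

With $f=1_{P}$, the claim says that $t_{j,j+1}$ is independent of $j$. By \eqref{cocycle}, $\sigma_{P^{j-i}}:=t_{ij}$ then depends only on $j-i$. By \eqref{natural} and \eqref{cocycle}, these unitaries are natural and satisfy \eqref{hexagon} on the full subcategory of powers of $P$. They therefore extend to a half-braiding on direct sums and summands, that is, on all of $\cD$. Explicitly, for $\xi_{i}:P\to Y$ as in (G2), put
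$$\sigma_{Y}=\sum_{i}(\xi_{i}\otimes 1_{Z})\,\sigma_{P}\,(1_{Z}\otimes\xi_{i}^{*}).$$
This is the unique morphism with $\sigma_{Y}(1_{Z}\otimes\eta)=(\eta\otimes 1_{Z})\sigma_{P^{k}}$ for all $k$ and all $\eta:P^{k}\to Y$. Unitarity, naturality and \eqref{hexagon} follow from this identity by (G2).

Finally, for $j\ge0$ we have $U_{j}=S_{0,jn}U_{0}$, so these $U_{j}$ all define the same unitary $M\to F(Z)$. It intertwines $A_{\le jn}$ for every $j\ge 0$, and hence all of $A$.
\end{proof}

\begin{cor}[c.f. Theorem \ref{ThmA}(2)]\label{equivalence}
Formula \eqref{flip} defines a unitary braiding on $\DHR(A)$, and $F:\cZ(\cD)\to\DHR(A)$ is a unitary braided equivalence.
\end{cor}

\begin{proof}
By Lemmas \ref{full}--\ref{tensor} and Theorem \ref{surjective}, $F$ is a unitary tensor equivalence. It carries the braiding of $\cZ(\cD)$ to a unitary braiding $u$ on $\DHR(A)$. By Lemma \ref{tensor}, when $M$ and $N$ are in the image of $F$, \eqref{flip} holds for all $\xi\in M_{I}$ and $\eta\in N_{J}$ with $I$ to the left of $J$. Bimodule isomorphisms preserve localization, so by naturality of $u$ the same is true for all $M$ and $N$.
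\end{proof}

\section{Quantum cellular automata}\label{secQCA}

\subsection{The DHR homomorphism}

For an interval $I$, let $I^{+R}$ be its $R$-neighborhood. The group $\QCA(A)$ consists of the automorphisms $\alpha$ of $A$ for which there is an integer $R\ge0$ with $\alpha^{\pm1}(A_{I})\subseteq A_{I^{+R}}$ for all $I$. We then say that $\alpha$ has \textit{spread} at most $R$. A \textit{depth one circuit} is specified by a partition of $\bbZ$ into sets $E_{i}$ of diameter at most some integer $D$, together with unitaries $w_{i}\in A_{E_{i}}$. It is the automorphism
$$\beta(x)=\lim_{k}W_{k}xW_{k}^{*},\qquad W_{k}=\prod_{E_{i}\cap[-k,k]\ne\varnothing}w_{i}.$$
These circuits generate a subgroup $\FDQC(A)$ of $\QCA(A)$, which is normal. Indeed, $\alpha\beta\alpha^{-1}$ is implemented by the commuting unitaries $\alpha(w_{i})$. Sorting them by $\min E_{i}$ modulo $D+2R+1$ gives finitely many families supported in disjoint intervals of length $D+2R+1$, and each family defines a depth one circuit.

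We write $\Aut_{br}$ for the group of unitary braided autoequivalences up to unitary monoidal natural isomorphism. For $\alpha\in\QCA(A)$ and a bimodule $M$, let $\alpha_{*}M$ be the space $M$ with actions $x\triangleright\xi\triangleleft y=\alpha^{-1}(x)\xi\alpha^{-1}(y)$ and inner product $\alpha(\ip{\xi}{\eta})$. This defines a unitary tensor functor, which is the identity on intertwiners and has tensorator $\xi\boxtimes\eta\mapsto\xi\boxtimes\eta$. We have $(\alpha\alpha')_{*}=\alpha_{*}\alpha'_{*}$.

\begin{prop}[c.f. Theorem \ref{ThmA}(3)]
The assignment $\alpha\mapsto F^{-1}\alpha_{*}F$ defines a homomorphism $\DHR:\QCA(A)/\FDQC(A)\to\Aut_{br}(\cZ(\cD))$.
\end{prop}

\begin{proof}
If $\alpha$ has spread at most $R$, then a basis of $M$ localized in $I$ is a basis of $\alpha_{*}M$ localized in $I^{+R}$. So $\alpha_{*}$ preserves $\DHR(A)$. Applying \eqref{flip} to intervals at distance more than $2R$ shows that it is braided.

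Let $\beta$ be a depth one circuit and $M\in\DHR(A)$. For $\xi\in M_{I}$, the sequences $W_{k}\xi W_{k}^{*}$ and $W_{k}^{*}\xi W_{k}$ are constant once $I\subseteq[-k,k]$. Localized vectors are dense, since they include all combinations of a localized basis with local coefficients. Hence $\theta_{M}(\xi)=\lim_{k}W_{k}\xi W_{k}^{*}$ defines an isometric bijection of $M$, and
$$\theta_{M}(x\xi y)=\beta(x)\theta_{M}(\xi)\beta(y),\qquad \ip{\theta_{M}(\xi)}{\theta_{M}(\eta)}=\beta(\ip{\xi}{\eta}).$$
Thus $\theta_{M}:\beta_{*}M\to M$ is a unitary intertwiner. These maps commute with all bimodule intertwiners, and $\theta_{M\boxtimes N}(\xi\boxtimes\eta)=\theta_{M}(\xi)\boxtimes\theta_{N}(\eta)$ because the two middle unitaries cancel. So $\beta_{*}$ is monoidally isomorphic to the identity.
\end{proof}

\begin{rem}
The definition of $F$ involves no choices, so this homomorphism is canonical. The second description of its target in Theorem \ref{ThmA} is, as in \cite{Jon24}, a quoted fact about fusion categories: the Brauer--Picard group of a fusion category is isomorphic to the group of classes of braided autoequivalences of its center \cite[Theorem 1.1]{ENO10}. Unitarity does not change this group. Half-braidings on a unitary fusion category are automatically unitary \cite{Gal14}, and a monoidal equivalence of unitary fusion categories is isomorphic to a unitary one, uniquely up to unitary isomorphism \cite{Reu23}.
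\end{rem}

\subsection{QCA from autoequivalences}

A unitary monoidal autoequivalence $\gamma$ of $\cD$ induces a braided autoequivalence $\widetilde\gamma$ of $\cZ(\cD)$. It sends $(Z,\sigma)$ to $(\gamma(Z),\sigma')$, where $\sigma'_{\gamma(Y)}$ is $\gamma(\sigma_{Y})$ conjugated by the tensorators of $\gamma$. By definition, $\Out(\cD)\subseteq\Aut_{br}(\cZ(\cD))$ is the subgroup formed by the classes of the $\widetilde\gamma$. The next proposition therefore completes the proof of Theorem \ref{ThmA}.

\begin{prop}[c.f. Theorem \ref{ThmA}(4)]\label{out}
If $\gamma(X)\cong X$, then there is a QCA $\alpha$ of spread $0$ with $\DHR(\alpha)=[\widetilde\gamma]$.
\end{prop}

\begin{proof}
By polar decomposition there is a unitary $e:\gamma(X)\to X$. Let $f$ be a morphism between tensor words in the letter $X$ and further letters $Z,W$. Define $f^{\gamma}$ by conjugating $\gamma(f)$ with the tensorators of $\gamma$, and then with $e$ on each letter $X$. This is a morphism between the same words with $Z,W$ replaced by $\gamma(Z),\gamma(W)$. Since $\gamma$ is a unitary monoidal equivalence, $f\mapsto f^{\gamma}$ is a linear bijection on each morphism space, and it preserves composition, adjoints and tensor products. Naturality of $\sigma'$ gives $(\sigma_{X^{l}})^{\gamma}=\sigma'_{X^{l}}$.

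It follows that $\alpha(x)=x^{\gamma}$, for $x\in A_{I}$, defines a QCA of spread $0$. It also follows that the bijections $F_{I}(Z)\to F_{I}(\widetilde\gamma Z)$, $\xi\mapsto\xi^{\gamma}$, commute with the inclusions \eqref{inclusion}, are natural in $Z$, and satisfy
$$(x\xi y)^{\gamma}=\alpha(x)\xi^{\gamma}\alpha(y),\qquad\ip{\xi^{\gamma}}{\eta^{\gamma}}=\alpha(\ip{\xi}{\eta}),\qquad(\xi\cdot\eta)^{\gamma}=\xi^{\gamma}\cdot\eta^{\gamma}.$$
In the last identity, the tensorator identifies $\gamma(ZW)$ with $\gamma(Z)\gamma(W)$. These bijections therefore extend to a unitary monoidal natural isomorphism $\alpha_{*}F\cong F\widetilde\gamma$.
\end{proof}

\begin{ex}[\textbf{The double spin flip}, c.f. Corollary \ref{CorB}]
The double spin flip is the regular representation of $G=\bbZ/2\bbZ\times\bbZ/2\bbZ$. So the invariant operators form the fusion spin chain in which $\cD$ is the category of finite dimensional $\widehat G$-graded Hilbert spaces and $X$ has one orthonormal basis vector $\delta_{\chi}$ in each degree $\chi$. Each $g\in\operatorname{Aut}(\widehat G)\cong S_{3}$ gives an autoequivalence $\gamma_{g}$ which relabels degrees, and a unitary $e_{g}:\gamma_{g}(X)\to X$ with $\delta_{\chi}\mapsto\delta_{g\chi}$. The QCA $\alpha_{g}$ of Proposition \ref{out} conjugates by $e_{g}$ at every site, so $g\mapsto\alpha_{g}$ is a homomorphism. Now $\widetilde\gamma_{g}$ sends the object $\bbC\delta_{\chi}$, with the flip as half-braiding, to an object of degree $g\chi$. Hence $\DHR(\alpha_{g})$ is trivial only for $g=1$, and $S_{3}$ embeds in $\QCA(A)/\FDQC(A)$.
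\end{ex}

\end{document}
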